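\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\lat}{\mathcal L}
\renewcommand{\i}{\mathrm i}

\title[Level spacings for a point scatterer]{Level spacings for a point scatterer on a Diophantine torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The energy levels of a generic integrable system are expected to have
Poisson statistics, and those of a chaotic system to follow random matrix
theory. A flat torus with a strongly coupled point scatterer is the standard
example of a system believed to do neither. We prove this for every
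Diophantine rectangular torus in dimensions two and three, with no averaging
over the torus or the coupling and no unproved hypothesis. On logarithmic
average, the density of small spacings between the perturbed eigenvalues is
at most $1/\sqrt2$ times the Poisson value, so the spacing distribution stays
away from the exponential law. The number variance, on the other hand, grows
linearly. In dimension three the result applies to a single explicit
self-adjoint operator.
\end{abstract}

\maketitle

\section{Introduction}

Berry and Tabor \cite{BT} conjectured that the spectrum of a generic
integrable system looks locally like a Poisson process, so that the spacings
between neighbouring levels are exponentially distributed. For chaotic
systems one expects level repulsion and a rigid spectrum, as for random
matrices. \v{S}eba \cite{Seba} observed that a single point scatterer, which
leaves almost every classical trajectory unchanged, can destroy the Poisson
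statistics of an irrational rectangle.

It was later understood that the outcome is intermediate between the two
classes, and that it depends on the coupling \cite{Shigehara,BGeS,BGiS}.
A point scatterer on a flat torus is a self-adjoint extension of the
Laplacian, labelled by a phase $\phi\in(-\pi,\pi)$. In dimension two with
$\phi$ fixed, the perturbed eigenvalues cling to the unperturbed ones and
have the same spacing statistics \cite{RU2}. Intermediate statistics are
predicted in the \emph{strong coupling limit}, in which $\tan(\phi/2)$ grows
like the logarithm of the energy. Understanding this limit was proposed as a
problem by Rudnick and Uebersch\"ar \cite{RU1}. In dimension three every
fixed $\phi$ is strongly coupled.

The derivations of these predictions assume that the unperturbed levels form
a Poisson process, which is not known for any explicit irrational torus. In
this paper we show that a departure from Poisson statistics can be proved
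without that assumption.

Let $\TT^d$, $d=2$ or $3$, be the rectangular torus whose Laplace eigenvalues
are
\begin{equation}\label{eq:form}
a_1^2m_1^2+\dots+a_d^2m_d^2,\qquad m\in\Z^d,
\end{equation}
where $a_1\cdots a_d=1$. A real number $\alpha$ has \emph{type} $\tau$ if
$|\alpha-p/q|\gg q^{-1-\tau}$ for all rationals $p/q$. We call $\TT^2$
\emph{Diophantine} if $a_1^2/a_2^2$ has some finite type. We call $\TT^3$
Diophantine if the $a_i^2$ are linearly independent over $\Q$ and their
ratios have type $\tau$ for every $\tau>1$. Examples are
\[
a_1^2/a_2^2=\tfrac{1+\sqrt5}{2}\quad(d=2),\qquad
(a_1,a_2,a_3)=(1,2^{1/3},2^{-1/3})\quad(d=3).
\]

Let $0=n_0<n_1<\dots$ be the distinct values of \eqref{eq:form}. The
scatterer creates one new eigenvalue $\lambda_j$ in each interval
$(n_j,n_{j+1})$. The mean number of these below $\lambda$ is
$N(\lambda)=\kappa\lambda^{d/2}$, where $\kappa=\pi/4$ for $d=2$ and
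$\kappa=\pi/6$ for $d=3$. The normalized spacings and their distribution at
energy $X$ are
\[
s_j=N(\lambda_j)-N(\lambda_{j-1}),\qquad
\nu_X=\frac1{\#J_X}\sum_{j\in J_X}\delta_{s_j},
\]
where $J_X=\{j:X<n_j\le 2X\}$. We say that the phase $\phi=\phi(X)$ is in the
\emph{strong coupling regime} if
\begin{equation}\label{eq:strong}
c_0\tan\frac\phi2=
\begin{cases}
-\pi\log X+O(1),& d=2,\\
O(\sqrt X),& d=3,
\end{cases}
\end{equation}
with $c_0>0$ the constant in the spectral equation \eqref{eq:spec} below.

\begin{theorem}\label{thm:main}
Let $\TT^d$ be Diophantine, $d=2,3$, and assume \eqref{eq:strong}. There is a
constant $C$ such that for all $0<\varepsilon<1$,
\begin{equation}\label{eq:main}
\limsup_{X\to\infty}\frac1{\#J_X}\sum_{j\in J_X}
\min\Big(\frac1{s_j},\frac1\varepsilon\Big)
\le\frac1{\sqrt2}\log\frac1\varepsilon+C .
\end{equation}
\end{theorem}

For exponentially distributed spacings the left side would be
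$\log(1/\varepsilon)+O(1)$. Thus a definite proportion of the small spacings
is missing.

\begin{corollary}\label{cor:main}
Under the same assumptions, every weak limit point $\nu$ of $\nu_X$ satisfies
\[
\nu(\{0\})=0,\qquad \liminf_{s\to0}\frac{\nu([0,s])}{s}\le\frac1{\sqrt2}.
\]
Moreover there is $\delta>0$ such that for all large $X$,
\[
\sup_{s\ge0}\big|\nu_X([0,s])-(1-e^{-s})\big|\ge\delta .
\]
\end{corollary}

At long range the spectrum keeps its Poisson character. Define the number
variance by
\[
\Sigma^2_X(L)=\frac1{N(2X)-N(X)}\int_{N(X)}^{N(2X)}
\big(\#\{j:y<N(\lambda_j)\le y+L\}-L\big)^2\,dy .
\]

\begin{proposition}\label{prop:var}
On a Diophantine torus, for any choice of $\phi(X)$ and every $L>0$,
\[
\limsup_{X\to\infty}\Big|\sqrt{\Sigma^2_X(L)}-\sqrt L\,\Big|\le1 .
\]
\end{proposition}

The number variance of the Gaussian ensembles grows like $\log L$. So the
strongly coupled scatterer differs from the Poisson process in its spacings,
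and from random matrices in its number variance.

\medskip
\noindent{\bf Remarks:}

Theorem~\ref{thm:main} falls short of the full prediction of Bogomolny,
Gerland and Schmit \cite{BGeS}. That prediction gives a limiting law with
$\nu([0,s])\asymp s^2$, so the constant $1/\sqrt2$ should be $0$. We prove
neither this nor the existence of a limit. Proposition~\ref{prop:triple}
shows that the only obstruction to replacing the constant by $0$ is a
possible excess of clusters of three unperturbed levels. Triple correlations
of flat two-tori have been computed on average over the torus \cite{ABR}, but
are not known for an explicit one.

As far as we know, Corollary~\ref{cor:main} is the first proof of non-Poisson
spacings for a point scatterer on an explicit Diophantine torus. The closest
earlier results are in dimension three. Rudnick and Uebersch\"ar \cite{RU2}
showed that the mean distance from a new eigenvalue to the next old one is
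half the mean spacing, which does not by itself distinguish the two spacing
laws. For the cubic torus, Kurlberg \cite{Kurlberg} proved level repulsion
and Lutsko \cite{Lutsko} determined the limiting law. There the unperturbed
levels are integers, so they already repel. Here the unperturbed levels have
Poisson pair correlation, and the scatterer has to remove their small gaps.

The arithmetic input is this pair correlation, due to Eskin, Margulis and
Mozes \cite{EMM} for $d=2$ and to Kim, Marklof and Welsh \cite{KMW} for
$d=3$. The idea that two new levels can be close only when three old ones are
close comes from the physics literature \cite{BGeS,BGiS}. Our contribution is
to turn it into an inequality valid for every configuration of levels
(Lemma~\ref{lem:gap}), whose sum over the spectrum involves only pairs. The
inequality is in the spirit of M.~Riesz's theorem that differentiation does
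not decrease the least gap between the zeros of a real-rooted polynomial; see
\cite{FR}.

The same results hold for a Diophantine rectangle with Dirichlet boundary
conditions and a scatterer at its centre; see Appendix~\ref{sec:rect}.

\section{The flat torus}\label{sec:torus}

\subsection{Basic setup}
Let $\lat=a_1\Z\times\dots\times a_d\Z$ and
$r(n)=\#\{\xi\in\lat:|\xi|^2=n\}$. We attach to the level $n_j$ the weight
$w_j=2^{-d}r(n_j)$. The elementary lattice point estimate gives
\begin{equation}\label{eq:weyl}
\sum_{n_j\le x}w_j=\kappa x^{d/2}+O(x^{(d-1)/2}).
\end{equation}
We write
\[
x_j=N(n_j),\qquad \ell=X^{1-d/2}.
\]
Thus $x_j$ are the unfolded levels, and $\ell$ is the order of the mean
spacing at energy $X$. Note that $\ell\le1$ and $X/\ell=X^{d/2}$. Implied
constants may depend on the torus and on the constant in \eqref{eq:strong}.

\subsection{Multiplicities}
Since the $a_i^2$ are linearly independent over $\Q$, a value of
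\eqref{eq:form} determines $m$ up to the signs of its coordinates. Hence
$2^{-d}\le w_j\le1$, and $w_j=1$ exactly when no coordinate of $m$ vanishes.
We call such levels \emph{regular}.

There are $O(x^{(d-1)/2})$ irregular levels below $x$. An interval of length
one in $[0,x]$ contains $O(1)$ of them if $d=2$. If $d=3$ it contains
$O(x^{1/3})$ of them, by the classical remainder bound for lattice points in
an ellipse. In particular
\[
\#J_X\sim N(2X)-N(X)\asymp X^{d/2}.
\]

\subsection{Pair correlation}
The regular levels are the Dirichlet eigenvalues of a rectangular box, to
which the following theorem applies.

\begin{theorem}[\cite{EMM} for $d=2$; {\cite[Theorem 1.1]{KMW}} for $d=3$]
\label{thm:pc}
Let $\TT^d$ be Diophantine and $0\le\alpha<\beta$. As $T\to\infty$,
\[
\#\{(i,k):\ n_i,n_k\text{ regular},\ x_i\le T,\ \alpha<x_k-x_i\le\beta\}
\sim(\beta-\alpha)T .
\]
\end{theorem}

We need two consequences. For $p\in\Z$ let $M_p$ be the number of levels
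$n_j\le4X$ in $[p\ell,(p+1)\ell)$.

\begin{lemma}\label{lem:pairs}
\emph{(i)} We have $\sum_pM_p^2\ll X^{d/2}$.

\emph{(ii)} Fix $0\le\alpha<\beta$. The number of pairs $(i,k)$ with
$i\in J_X$, $|x_k-x_i|\le\beta$ and at least one of $n_i,n_k$ irregular is
$o(X^{d/2})$. Moreover
\begin{equation}\label{eq:pc}
\#\{(i,k):i\in J_X,\ \alpha<x_k-x_i\le\beta\}=(\beta-\alpha+o(1))\,\#J_X .
\end{equation}
The same holds if the endpoints $N(X),N(2X)$ of the range of $x_i$ are moved
by $O(1)$.
\end{lemma}

\begin{proof}
Write $M_p=M_p'+M_p''$, where $M_p'$ counts the regular levels. Since
$N'\ll1/\ell$ on $[0,4X]$, two levels counted by the same $M_p$ have unfolded
distance $O(1)$. So Theorem~\ref{thm:pc} gives $\sum_p(M'_p)^2\ll X^{d/2}$.
For the irregular levels,
\[
\sum_p(M_p'')^2\le\max_pM_p''\cdot\sum_pM_p''=o(X^{d/2}),
\]
the middle expression being $O(X^{1/2})$ for $d=2$ and $O(X^{4/3})$ for
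$d=3$. This proves (i).

The pairs in the first assertion of (ii) satisfy $|n_k-n_i|\ll_\beta\ell$.
Their number is therefore at most $2\sum_{|p-q|\ll_\beta1}M_pM_q''$, which is
$o(X^{d/2})$ by Cauchy--Schwarz. The remaining assertions follow by applying
Theorem~\ref{thm:pc} at the two endpoints and subtracting.
\end{proof}

\section{Point scatterers}\label{sec:scatterer}

We recall the description of the spectrum; see \cite{CdV,RU1,RU2}. The
Laplacian restricted to smooth functions vanishing near a point of $\TT^d$
has a one-parameter family of self-adjoint extensions. For the extension with
phase $\phi\in(-\pi,\pi)$, each $n_j$ loses one unit of multiplicity. The new
eigenvalues are the solutions of
\begin{equation}\label{eq:spec}
\sum_{j}r(n_j)\Big(\frac1{n_j-\lambda}-\frac{n_j}{n_j^2+1}\Big)
=c_0\tan\frac\phi2,\qquad c_0=\sum_{\xi\in\lat}\frac1{|\xi|^4+1}.
\end{equation}
Equivalently, they are the zeros of
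\begin{equation}\label{eq:G}
G(z)=\sum_jw_j\Big(\frac1{n_j-z}-\frac{n_j}{n_j^2+1}\Big)-t,
\qquad t=2^{-d}c_0\tan\frac\phi2 .
\end{equation}
This function increases from $-\infty$ to $+\infty$ on each interval
$(n_j,n_{j+1})$, so
\begin{equation}\label{eq:interlace}
n_0<\lambda_0<n_1<\lambda_1<n_2<\cdots .
\end{equation}
In particular $s_j$ is the unfolded length of the gap that contains the pole
$n_j$.

By \eqref{eq:weyl} and partial summation, the sum
$\sum_{n_j\le4X}w_jn_j/(n_j^2+1)$ equals $\kappa\log X+O(1)$ for $d=2$, and
is $O(\sqrt X)$ for $d=3$. In both dimensions, \eqref{eq:strong} therefore
says that
\begin{equation}\label{eq:strong2}
t+\sum_{n_j\le4X}\frac{w_jn_j}{n_j^2+1}\ll\frac1\ell .
\end{equation}
This is the only form in which the coupling will be used.

\section{The gap around a pole}\label{sec:gap}

Let $Y\subset\R\setminus\{0\}$ be a finite set, possibly empty, and put
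\[
f(y)=-\frac1y+\sum_{y'\in Y}\frac1{y'-y}.
\]
Let $u$ and $v$ be the reciprocals of the distances from $0$ to the nearest
point of $Y$ on the right and on the left, each taken to be $0$ if there is
no such point. Set
\[
R=\sum_{y'\in Y}\frac1{|y'|}-u-v .
\]
Thus $R$ is the contribution of the remaining points of $Y$.

\begin{lemma}\label{lem:gap}
Let $a,b>0$ and $B\ge0$. Suppose that $[-a,b]$ contains no point of $Y$, and
that $|f(-a)|\le B$ and $|f(b)|\le B$. Then
\begin{equation}\label{eq:gap}
\frac2{a+b}\le\sqrt{\max(u,v)\,\big(3\min(u,v)+R+2B\big)}+B .
\end{equation}
\end{lemma}

Equality holds for $Y=\{\pm1\}$, $B=0$ and $a=b=1/\sqrt3$.

\begin{proof}
Let $\rho$ and $\sigma$ be the sums of $1/|y'|$ over the positive and the
negative points of $Y$. We have $ub<1$ and $va<1$. For $y'>0$ and $y'<0$
respectively,
\[
\frac1{y'-b}\le\frac1{y'}\cdot\frac1{1-ub},\qquad
\frac1{|y'|+b}\ge\frac1{|y'|}\cdot\frac1{1+vb}.
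\]
Hence $f(b)\ge-B$ implies
\[
\frac1b\le\frac\rho{1-ub}-\frac\sigma{1+vb}+B .
\]
Multiply by $(1-ub)(1+vb)>0$ and put $A=uv+\rho v+\sigma u$. This gives
\begin{equation}\label{eq:right}
\frac1b\le(\rho-\sigma+u-v)+Ab+B(1+vb).
\end{equation}
Reflecting in the origin, $f(-a)\le B$ gives
\begin{equation}\label{eq:left}
\frac1a\le-(\rho-\sigma+u-v)+Aa+B(1+ua).
\end{equation}
The first terms on the right cancel when we add the two inequalities. With
$g=a+b$ we obtain
\[
\frac4g\le\frac1a+\frac1b\le A^*g+2B,\qquad A^*=A+B(u+v).
\]
So $z=2/g$ satisfies $z^2\le A^*+Bz$, and therefore $z\le\sqrt{A^*}+B$.
Finally,
\[
A^*=3uv+(\rho-u+B)v+(\sigma-v+B)u
\le\max(u,v)\big(3\min(u,v)+R+2B\big).\qedhere
\]
\end{proof}

We next make the right side of \eqref{eq:gap} linear in reciprocal distances.
Put $h=uv/(u+v)$, with $h=0$ if $uv=0$. When both neighbours of the origin
exist, $h$ is the reciprocal of the distance between them. In all cases
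$\min(u,v)\le2h$.

\begin{corollary}\label{cor:linear}
Under the assumptions of Lemma~\ref{lem:gap},
\begin{equation}\label{eq:linear}
\frac1{a+b}\le\frac1{\sqrt2}\Big(\frac{u+v}2+\frac h2+\frac R4\Big)+B .
\end{equation}
Moreover, for every $\theta>0$,
\begin{equation}\label{eq:theta}
\frac1{a+b}\le\frac\theta4(u+v)+\frac{6h+R+2B}{4\theta}+\frac B2 .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:gap} and the arithmetic-geometric mean inequality,
\[
\frac1{a+b}\le\frac\theta4\max(u,v)+\frac{3\min(u,v)+R+2B}{4\theta}+\frac B2 ,
\]
which implies \eqref{eq:theta}. For \eqref{eq:linear} take $\theta=\sqrt2$,
and use
\[
\tfrac12\max(u,v)+\tfrac34\min(u,v)
=\tfrac12(u+v)+\tfrac14\min(u,v)\le\tfrac12(u+v)+\tfrac12h
\]
together with $\frac1{2\sqrt2}+\frac12<1$.
\end{proof}

\section{The distant levels}\label{sec:far}

We will apply Section~\ref{sec:gap} to the levels within one mean spacing of
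$n_j$. All the other levels, together with the coupling, are absorbed into
$B$. In this section we show that $B$ is bounded on average.

\subsection{A pointwise bound}
For $j\in J_X$ let $D_j=N'(n_j)\asymp1/\ell$, and measure distances from
$n_j$ in units of the local mean spacing:
\[
y_{jk}=D_j(n_k-n_j).
\]
Define $E_j(y)$ for $|y|\le\frac12$ by
\begin{equation}\label{eq:local}
\frac1{D_j}G\Big(n_j+\frac y{D_j}\Big)
=\sum_{k:\,|y_{jk}|\le1}\frac{w_k}{y_{jk}-y}+E_j(y).
\end{equation}
The sum includes $k=j$, and $E_j$ has no poles in $|y|\le\frac12$.

\begin{lemma}\label{lem:pointwise}
There is a constant $C_1$ such that for $j\in J_X$ and $|y|\le\frac12$,
\[
|E_j(y)|\le B_j:=C_1\,\ell\,|G(n_j+\i\ell)| .
\]
\end{lemma}

\begin{proof}
Put $\eta=D_j\ell\asymp1$. From \eqref{eq:G},
\[
E_j(y)-\frac{G(n_j+\i\ell)}{D_j}
=\sum_{|y_{jk}|>1}w_k\Big(\frac1{y_{jk}-y}-\frac1{y_{jk}-\i\eta}\Big)
-\sum_{|y_{jk}|\le1}\frac{w_k}{y_{jk}-\i\eta}.
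\]
Each term on the right is $O(w_k\eta/(y_{jk}^2+\eta^2))$, and
\[
\sum_k\frac{w_k\eta}{y_{jk}^2+\eta^2}=\frac{\Im G(n_j+\i\ell)}{D_j}.\qedhere
\]
\end{proof}

\subsection{A mean square estimate}

\begin{lemma}\label{lem:L2}
In the strong coupling regime,
\[
\int_{X/2}^{3X}|G(x+\i\ell)|^2\,dx\ll\frac X{\ell^2}.
\]
\end{lemma}

\begin{proof}
Write $G=G_1+G_2$ with $G_1(z)=\sum_{n_j\le4X}w_j/(n_j-z)$. By the residue
theorem and Lemma~\ref{lem:pairs}(i),
\begin{align*}
\int_\R|G_1(x+\i\ell)|^2\,dx
&=\sum_{n_j,n_k\le4X}\frac{4\pi\ell\,w_jw_k}{(n_j-n_k)^2+4\ell^2}\\
&\ll\frac1\ell\sum_{p,q}\frac{M_pM_q}{1+(p-q)^2}
\ll\frac1\ell\sum_pM_p^2\ll\frac X{\ell^2}.
\end{align*}
The remainder is
\[
G_2(z)=\sum_{n_j>4X}\frac{w_j(1+n_jz)}{(n_j-z)(n_j^2+1)}
-\Big(t+\sum_{n_j\le4X}\frac{w_jn_j}{n_j^2+1}\Big).
\]
For $|z|\le3X+1$ the first sum is
$\ll X\sum_{n_j>4X}w_jn_j^{-2}\ll1/\ell$ by \eqref{eq:weyl}. The bracket is
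$O(1/\ell)$ by \eqref{eq:strong2}.
\end{proof}

\begin{proposition}\label{prop:B}
In the strong coupling regime, $\sum_{j\in J_X}B_j\ll\#J_X$.
\end{proposition}

\begin{proof}
On the line $\Im z=\ell$ we have
\[
|G'(z)|\le\sum_k\frac{w_k}{|n_k-z|^2}=\frac{\Im G(z)}\ell\le\frac{|G(z)|}\ell .
\]
Hence $|G(n_j+\i\ell)|\le e\,|G(x+\i\ell)|$ whenever $|x-n_j|\le\ell$, and so
\[
B_j\ll\int_{|x-n_j|\le\ell}|G(x+\i\ell)|\,dx .
\]
Each level with $|n_j-x|\le\ell$ contributes at least $2^{-d}/(2\ell)$ to
$\Im G(x+\i\ell)$. The number of such levels is therefore
$O(\ell\,|G(x+\i\ell)|)$. Summing over $j$ and applying Lemma~\ref{lem:L2},
\[
\sum_{j\in J_X}B_j\ll\ell\int_{X/2}^{3X}|G(x+\i\ell)|^2\,dx
\ll\frac X\ell\ll\#J_X .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $0<\varepsilon<1$. Throughout, $o(1)$ refers to $X\to\infty$ with
$\varepsilon$ fixed, and $O(1)$ is uniform in $\varepsilon$.

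\subsection{Discarding exceptional gaps}
We remove three classes of indices from $J_X$.
\begin{enumerate}
\item Those $j$ for which some level $n_k$ with $|y_{jk}|\le1$, possibly
$n_j$ itself, is irregular. By Lemma~\ref{lem:pairs}(ii) there are
$o(\#J_X)$ of them.
\item Those $j$ with $x_{j+1}-x_j\le\varepsilon$ or
$x_j-x_{j-1}\le\varepsilon$. By \eqref{eq:pc} there are at most
$(2\varepsilon+o(1))\#J_X$ of them.
\item Those $j$ with $s_j>\frac14$.
\end{enumerate}
An index in the first two classes contributes at most $1/\varepsilon$ to the
sum in \eqref{eq:main}, and one in the third class at most $4$. Altogether
they contribute at most $(6+o(1))\#J_X$. Let $J'$ be the set of remaining
indices.

\subsection{Summing over pairs}
For $j\in J'$ take
\[
Y=\{y_{jk}:0<|y_{jk}|\le1\},\qquad
a=D_j(n_j-\lambda_{j-1}),\qquad b=D_j(\lambda_j-n_j).
\]
The derivative $N'$ varies by a factor $1+o(1)$ on intervals of length
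$O(\ell)$ around $n_j$. Hence, uniformly in $j\in J'$ and for $|y_{jk}|\le1$,
\begin{equation}\label{eq:unfold}
a+b=(1+o(1))s_j,\qquad y_{jk}=(1+o(1))(x_k-x_j).
\end{equation}
In particular $a,b\le\frac12$ for large $X$. By \eqref{eq:interlace}, the
interval $[-a,b]$ contains no point of $Y$. All the weights in the sum in
\eqref{eq:local} equal $1$, so that sum is $f(y)$. Since $G$ vanishes at
$\lambda_{j-1}$ and $\lambda_j$, Lemma~\ref{lem:pointwise} gives
$|f(-a)|,|f(b)|\le B_j$. Thus \eqref{eq:linear} applies and yields
\begin{equation}\label{eq:sj}
\frac1{s_j}\le(1+o(1))\Big(\frac{P_j}{\sqrt2}+B_j\Big),\qquad
P_j=\frac{u_j+v_j}2+\frac{h_j}2+\frac{R_j}4 ,
\end{equation}
where $u_j,v_j,h_j,R_j$ are the quantities of Section~\ref{sec:gap} for this
set $Y$.

By \eqref{eq:unfold}, up to a factor $1+o(1)$ the quantity $P_j$ is a
positive combination of reciprocals $1/(x_k-x_i)$ with $i<k$. Every pair that
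occurs satisfies $\varepsilon<x_k-x_i\le3$, the lower bound because the
second class of indices was removed. We now bound the total coefficient of a
given pair $(i,k)$ in $\sum_{j\in J'}P_j$.
\begin{itemize}
\item If $k=i+1$, the pair can occur only in $u_i$ and $v_k$. Its coefficient
is at most $\frac12+\frac12=1$.
\item If $k=i+2$, it can occur only in $h_{i+1}$, $R_i$ and $R_k$. Its
coefficient is at most $\frac12+\frac14+\frac14=1$.
\item If $k\ge i+3$, it can occur only in $R_i$ and $R_k$. Its coefficient is
at most $\frac12$.
\end{itemize}
Therefore, by \eqref{eq:pc},
\begin{equation}\label{eq:budget}
\begin{split}
\sum_{j\in J'}P_j
&\le(1+o(1))\sum_{\substack{N(X)-3<x_i\le N(2X)\\ \varepsilon<x_k-x_i\le3}}
\frac1{x_k-x_i}\\
&=\Big(\int_\varepsilon^3\frac{ds}s+o(1)\Big)\#J_X .
\end{split}
\end{equation}
Combining \eqref{eq:sj}, \eqref{eq:budget} and Proposition~\ref{prop:B}, we
find
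\[
\limsup_{X\to\infty}\frac1{\#J_X}\sum_{j\in J'}\frac1{s_j}
\le\frac1{\sqrt2}\log\frac3\varepsilon+O(1).
\]
Adding the contribution of the discarded indices proves
Theorem~\ref{thm:main}. \qed

\medskip
For $d=3$ and fixed $\phi$, the spacings $s_j$ do not depend on $X$. Summing
over dyadic intervals then gives \eqref{eq:main} for the average over all $j$
with $0<n_j\le X$.

\subsection{Proof of Corollary~\ref{cor:main}}
For any probability measure $\nu$ on $[0,\infty)$,
\[
\int\min\Big(\frac1s,\frac1\varepsilon\Big)\,d\nu(s)
=\int_\varepsilon^\infty\nu([0,s])\,\frac{ds}{s^2}.
\]
The integrand on the left is bounded and continuous. So every weak limit
point $\nu$ of $\nu_X$ satisfies
\[
\int_\varepsilon^1\frac{\nu([0,s])}s\,\frac{ds}s
\le\frac1{\sqrt2}\log\frac1\varepsilon+C\qquad(0<\varepsilon<1),
\]
which gives the first two assertions.

For the last one, note that $1-e^{-s}\ge s-s^2/2$. Fix $\varepsilon$ so small
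that $(1-1/\sqrt2)\log(1/\varepsilon)\ge C+2$. Then for all large $X$,
\[
\int_\varepsilon^1\big(1-e^{-s}-\nu_X([0,s])\big)\frac{ds}{s^2}\ge1 .
\]
Since $\int_\varepsilon^1s^{-2}\,ds<1/\varepsilon$, we may take
$\delta=\varepsilon$. \qed

\subsection{The role of triple clusters}
The following statement isolates what is missing for complete level repulsion
on logarithmic average. Put
\[
T(s)=\limsup_{X\to\infty}\frac1{\#J_X}
\#\{(i,k):i\in J_X,\ k\ge i+2,\ x_k-x_i\le s\}.
\]
A bounded triple correlation density would give $T(s)\ll s^2$.

\begin{proposition}\label{prop:triple}
In the setting of Theorem~\ref{thm:main}, suppose also that $T(s)=o(s)$ as
$s\to0$. Then the left side of \eqref{eq:main} is $o(\log(1/\varepsilon))$ as
$\varepsilon\to0$.
\end{proposition}

\begin{proof}
Repeat the proof with \eqref{eq:theta} in place of \eqref{eq:linear}. As in
\eqref{eq:budget},
\[
\sum_{j\in J'}(u_j+v_j)\le\big(2\log(3/\varepsilon)+o(1)\big)\#J_X .
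\]
Only pairs with $k\ge i+2$ occur in $6h_j+R_j$, each with total coefficient
at most $8$. By partial summation and Fatou's lemma,
\[
\limsup_{X\to\infty}\frac1{\#J_X}\sum_{j\in J'}(6h_j+R_j)
\le8\Big(\frac{T(3)}3+\int_\varepsilon^3\frac{T(s)}{s^2}\,ds\Big),
\]
which is $o(\log(1/\varepsilon))$ as $\varepsilon\to0$. Thus for each
$\theta>0$ the left side of \eqref{eq:main} is at most
$\frac\theta2\log(1/\varepsilon)+o_\theta(\log(1/\varepsilon))$. Now let
$\theta\to0$.
\end{proof}

\section{The number variance}\label{sec:var}

We prove Proposition~\ref{prop:var}. Let $Z(y)=\#\{j:y<x_j\le y+L\}$, and let
$\langle\cdot\rangle$ denote the average over $N(X)\le y\le N(2X)$. Then
$\langle Z\rangle\to L$. Expanding $Z^2$ and using \eqref{eq:pc},
\[
\langle Z^2\rangle\to L+2\int_0^L(L-s)\,ds=L+L^2 .
\]
The levels within distance $L$ of the endpoints contribute $o(1)$, by the
last assertion of Lemma~\ref{lem:pairs}. Hence
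$\langle(Z-L)^2\rangle\to L$.

By \eqref{eq:interlace}, the number of $j$ with $y<N(\lambda_j)\le y+L$
differs from $Z(y)$ by at most one. The proposition follows from the triangle
inequality in $L^2$. \qed

\appendix
\section{The Dirichlet rectangle}\label{sec:rect}

Consider the rectangle with sides $\pi/a_1$ and $\pi/a_2$, where $a_1a_2=1$
and $a_1^2/a_2^2$ has finite type. Impose Dirichlet boundary conditions and
place the scatterer at the centre. An eigenfunction
$\sin(a_1m_1q_1)\sin(a_2m_2q_2)$ vanishes there unless $m_1$ and $m_2$ are
both odd, and in that case it has absolute value one. The new eigenvalues are
therefore the zeros of \eqref{eq:G}. Here $n_j$ now runs over the values of
\eqref{eq:form} at odd positive $m_1,m_2$, all the weights are $1$, and
$t\in\R$ parameterizes the extension.

Formula \eqref{eq:weyl} holds with $\kappa=\pi/16$, and there are no
irregular levels. Strong coupling means $t=-\kappa\log X+O(1)$, which is
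\eqref{eq:strong2}. All of our arguments apply once the analogue of
Theorem~\ref{thm:pc} is known.

For this we use \cite[Theorem 1.3]{EMM}. It concerns a form $Q$ of signature
$(2,2)$ that is not extremely well approximable by multiples of rational
forms. It states that the number of integer vectors outside the rational
isotropic subspaces, lying in a large dilate of a star body and satisfying
$\alpha<Q<\beta$, is asymptotic to the corresponding volume. When
$\alpha\ge0$ the isotropic subspaces play no role.

Let $\lat_1,\lat_2\subset\lat$ be sublattices defined by requiring some of
the coordinates $m_i$ to be even. The form $|\eta|^2-|\xi|^2$ on
$\lat_1\times\lat_2$ satisfies the hypothesis, because two of its
coefficients have a ratio of finite type. Hence for $0\le\alpha<\beta$,
\begin{multline*}
\#\{(\xi,\eta)\in\lat_1\times\lat_2:\ |\xi|^2,|\eta|^2<T,\
\alpha<|\eta|^2-|\xi|^2<\beta\}\\
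\sim\frac{\pi^2(\beta-\alpha)T}{[\lat:\lat_1][\lat:\lat_2]} .
\end{multline*}
By inclusion--exclusion, the number of such pairs with all four coordinates
odd is asymptotic to $\pi^2(\beta-\alpha)T/16$. Each level corresponds to
four vectors, so the number of pairs of levels is asymptotic to
$\kappa^2(\beta-\alpha)T$. After unfolding, this is the required pair
correlation. Thus Theorem~\ref{thm:main}, Corollary~\ref{cor:main} and
Proposition~\ref{prop:var} hold for this billiard.

\end{document}
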